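\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}

\title{The Continuum Limits of the Arithmetic Geometry of AdS$_2$\\ and the Square-Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modular geometry $\AdS_2[\Z_N]$, defined by $k^2+l^2-m^2\equiv1\bmod N$, is a finite model for the near horizon region of an extremal black hole. Axenides, Floratos and Nicolis approached its continuum limit through a family $\AdS_2^M[\Z_N]$, with an ultraviolet cutoff $M$ and an infrared cutoff $N$ drawn from sequences of Fibonacci type. We determine the limit along every sequence of cutoffs, in every dimension. It is anti-de Sitter space if $N/M^2\to\infty$, a discrete stack of quadrics if $N/M^2$ has a positive finite limit, and the whole ambient space if $N/M^2\to0$. The Fibonacci sequences fall in the last case. We then recover $\AdS_2$, with its invariant distance, from $\AdS_2[\Z_N]$ for every large $N$. The error is $O(N^{-3/17})$ uniformly on compact sets and $O(N^{-1/4})$ in the mean. On the other side of the threshold we prove that, for every modulus $N$ and every residue $r$, the solutions of $k^2+l^2-m^2\equiv r\bmod N$ are uniformly distributed in regions of size $N^{1/2+\epsilon}$ about the origin. The exponent $1/2$ is optimal. Finally, we realize every real ratio of the cutoffs under the original constraint $M^2\equiv1\bmod N$, with a sharp error bound.
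\end{abstract}

\noindent\emph{Key words:} modular geometry of AdS$_2$; scaling limits; quadratic congruences; Duke's theorem; large sieve

\noindent\emph{Mathematics Subject Classification:} 11D45; 11D79; 11E20; 83C57

\section{Introduction}

This paper studies the solutions of a quadratic congruence as a set of points in real space, and its methods are those of analytic number theory. The question comes from physics, where these points have been proposed as a model of spacetime at the Planck scale. Section~\ref{phys} recalls that proposal and is not needed for the proofs. The results are described in Section~\ref{outline}.

\subsection{Physics motivation}\label{phys}

A black hole has finite entropy, which suggests that its horizon carries finitely many states. One way to build this into a model is to give spacetime finitely many points. Near the horizon of an extremal black hole, the radial and time directions form the hyperboloid $\AdS_2$. Axenides, Floratos and Nicolis replaced its real coordinates by integers modulo $N$. They studied holography on the resulting geometry in~\cite{AFN14} and the chaotic motion of probes in~\cite{AFN18}.

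Such a model has to reproduce the smooth spacetime for large $N$. Its points should come close to every point of $\AdS_2$, and they should not accumulate anywhere else. One would also like to know the resolution reached at a given $N$, and to read distances from the finite data.

\subsection{Context and outline of the paper}\label{outline}

We set the radius of $\AdS_2$ equal to $1$ and write
\[
Q(x)=x_0^2+x_1^2-x_2^2,\qquad \AdS_2=\{x\in\R^3: Q(x)=1\}.
\]
The construction of~\cite{AFN21} uses a lattice of spacing $1/M$ and a periodic box of side $L=N/M$. It leads to the sets
\[
\X_M=\{x/M: x\in\Z^3,\ Q(x)=M^2\},\qquad
\X_{M,N}=\{x/M: x\in\Z^3,\ Q(x)\equiv M^2\bmod N\}.
\]
The first is the integral lattice $\AdS_2^M[\Z]$. The second is $L$-periodic, and its image in the torus of side $L$ is $\AdS_2^M[\Z_N]$. As in~\cite{AFN21}, limits are taken in the ambient space. Precisely, closed sets $\X_n$ \emph{converge} to $\mathcal S$ if every point of $\mathcal S$ is a limit of points $x_n\in\X_n$, and every accumulation point of any sequence $x_n\in\X_n$ lies in $\mathcal S$.

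In~\cite{AFN21}, and again in~\cite{AFN22}, the constraint $M^2\equiv1\bmod N$ is imposed in order to identify $\AdS_2^M[\Z_N]$ with $\AdS_2[\Z_N]$. The main result there is a family of solutions with $N/M\to(k+\sqrt{k^2+4})/2$, and $\AdS_2$ is to be recovered by letting $k\to\infty$ afterwards. Arbitrary ratios and higher dimensions are listed as open issues. The limit of the point sets themselves is not computed.

We obtain the following results.
\begin{enumerate}
\item \emph{All limits} (Proposition~\ref{class}). As $M\to\infty$, the sets $\X_{M,N}$ converge exactly when $N/M^2$ has a limit in $[0,\infty]$. They converge to $\AdS_2$ exactly when $N/M^2\to\infty$. The same holds in all dimensions. This corrects the interpretation given in~\cite{AFN21}: under the constraint $M^2\equiv1\bmod N$ the limit is never $\AdS_2$.
\item \emph{Recovery of $\AdS_2$ for every $N$} (Propositions~\ref{resol} and~\ref{recover}). The constraint can be replaced by $\gcd(M,N)=1$. The smooth geometry then emerges for all large $N$, primes included. The gaps in $\X_M$ are $O(M^{-6/17})$, and their mean size is $O(M^{-1/2})$, where the latter exponent is optimal.
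\item \emph{Uniform distribution down to the threshold} (Proposition~\ref{equi}). For all $N$ and $r$, the solutions of $Q(x)\equiv r\bmod N$ have the expected asymptotic count in regions of size $X\ge N^{1/2+\epsilon}$ about the origin.
\item \emph{Every ratio of the cutoffs} (Proposition~\ref{ratio}). For each real $\gamma>0$ there are infinitely many solutions of $M^2\equiv1\bmod N$ with $|M-N/\gamma|\le1$, and the constant $1$ is sharp.
\end{enumerate}

The third result is the main arithmetic one. For prime $N$, Poisson summation and the evaluation of Sali\'e sums reach $X\ge N^{2/3+\epsilon}$. Baier and Haldar~\cite{BH} obtained the exponent $1/2$ for homogeneous ternary congruences modulo powers of a fixed prime. For inhomogeneous congruences to such moduli, Baier, Bhandari and Haldar~\cite{BBH} obtained it for definite forms in at least six variables. They also mention the possibility of summing over the equations $Q(x)=r+jN$, which is the route taken here. We know of no earlier proof of the exponent $1/2$ for an inhomogeneous ternary congruence. Ours combines Duke's theorem~\cite{Duke,ELMV} with the large sieve.

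The density of $\X_M$ in the limit is known in substance, through the equidistribution of divergent geodesics~\cite{DS}. Points of large height on a fixed hyperboloid were counted in~\cite{OS}. Recently Baier~\cite{Baier} counted the points in a band of width $M^{71/96+\epsilon}$ about the throat of $Q=M^2$. The second result concerns small discs in arbitrary position, for which we are not aware of an earlier bound of this strength. As for the fourth, the mere existence of sequences with any ratio $\gamma>1$ already follows from the equidistribution of the roots of $M^2\equiv1\bmod N$, due to Martin and Sitar~\cite{MS} (see also~\cite{DM}). What we add is the sharp bound.

The paper is organized as follows. Section~\ref{coords} introduces coordinates on the continuous and the modular geometry. Section~\ref{sheets} studies the integral points on each sheet $Q=d$, and then averages over the sheets which the infrared cutoff identifies. Section~\ref{limits} takes the limits, and Section~\ref{concl} lists what remains open.

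We write $\langle\cdot,\cdot\rangle$ for the bilinear form of $Q$, $|x|$ for the Euclidean norm, and $\|t\|$ for the distance from $t$ to $\Z$. The number of prime divisors of $n$ is $\omega(n)$. The letter $\eta$ denotes an arbitrarily small positive constant, on which implied constants may depend.

\section{Coordinates on $\AdS_2$ and on the modular geometry}\label{coords}

\subsection{$\AdS_2$ as a space of pairs of lines}

For $u,v\in\mathbb C$ put $u\wedge v=\operatorname{Im}(\bar uv)$. Let $\angle(u,v)=|u\wedge v|/(|u||v|)$ be the sine of the angle between the real lines through $u$ and $v$. Since $|uv|=|\bar uv|$, the point
\begin{equation}\label{Phi}
\Phi(u,v)=\frac{1}{u\wedge v}\big(\operatorname{Re}uv,\ \operatorname{Im}uv,\ \operatorname{Re}\bar uv\big)
\end{equation}
lies on $\AdS_2$ whenever $u\wedge v\neq0$. It depends only on the two lines. If they have angles $\alpha$ and $\beta$, then
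\[
\Phi=\frac{1}{\sin(\beta-\alpha)}\big(\cos(\alpha+\beta),\ \sin(\alpha+\beta),\ \cos(\beta-\alpha)\big).
\]
So $\Phi$ is a diffeomorphism from the ordered pairs of distinct lines onto $\AdS_2$, and $\alpha,\beta$ are light-cone coordinates. Gaussian integers with $u\wedge v=\pm M$ give points of $\X_M$. This parametrization is classical, and its case $M=1$ is used in~\cite{AFN21}.

\subsection{The modular geometry and its number of points}

The substitution $a=x_1+x_2$, $b=x_0+x_1+x_2$, $c=x_0+x_2$ is invertible over $\Z$ and gives
\[
Q=b^2-2ac .
\]
We shall count points by means of
\[
\nu_d(n)=\#\{b\bmod n: b^2\equiv d\bmod n\},\qquad P_d(A)=\sum_{1\le a\le A}\nu_d(2a),
\]
and of the density
\[
\sigma(N,r)=N^{-2}\,\#\{x\in\Z_N^3: Q(x)\equiv r\bmod N\}.
\]
Let $f(n)^2$ be the largest square dividing $n$.

\begin{prop}\label{elem}
The following statements hold uniformly in the integers $d$ and $r$.
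\begin{enumerate}
\item[(i)] The solutions of $b^2\equiv d\bmod n$ lie in at most $2^{\omega(n)+1}$ classes modulo $n/f(n)$. Consequently $\nu_d(n)\ll n^{1/2+\eta}$ and $P_d(A)\ll A^{1+\eta}$.
\item[(ii)] We have $\sigma(N,r)\ge\varphi(N)/N$ and, for $Y\ge1$,
\[
\sum_{1\le a\le Y}\nu_r\big(\gcd(2a,N)\big)=\sigma(N,r)\,Y+O\big(N^\eta Y^{1/2}\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Consider a prime power $p^j$. If $p^j\mid d$, the solutions form one class modulo $p^{\lceil j/2\rceil}$. Otherwise there are solutions only if $p^{2i}\,\|\,d$ with $2i<j$. They then form at most two classes modulo $p^{j-i}$, or four if $p=2$. The Chinese remainder theorem gives the first claim, and so $\nu_d(n)\le2^{\omega(n)+1}f(n)$. It remains to note that $\sum_{n\le 2A}f(n)\le\sum_{f\le 2A}f\cdot2A/f^2\ll A\log 2A$.

(ii) For fixed $a$, the congruence $b^2-2ac\equiv r\bmod N$ has $N\nu_r(\gcd(2a,N))$ solutions $(b,c)$. Grouping the $a$ by $g=\gcd(a,N)$, we get
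\[
\sigma(N,r)=\frac1N\sum_{g\mid N}\varphi(N/g)\,\nu_r\big(\gcd(2g,N)\big).
\]
The term $g=1$ gives the lower bound, since $\nu_r(1)=\nu_r(2)=1$. The number of $a\le Y$ with $\gcd(a,N)=g$ is $Y\varphi(N/g)/N+O(\min(2^{\omega(N)},Y/g))$. The asymptotic formula now follows from (i), because $g^{1/2}\min(1,Y/g)\le Y^{1/2}$.
\end{proof}

\section{The two cutoffs and the sheets of the modular geometry}\label{sheets}

\subsection{The UV cutoff and the resolution of $\AdS_2^M[\Z]$}

We first measure how well $\X_M$ approximates the hyperboloid. Most points lie close to a light-like line which is densely filled with integral points. The remaining ones require an exponential sum.

\begin{prop}\label{resol}
Let $\K\subset\AdS_2$ be compact and of positive area, and let $\Delta_M(y)$ be the Euclidean distance from $y$ to $\X_M$. For all $M\ge1$,
\[
\sup_{\K}\Delta_M\ll_\K M^{-6/17},\qquad \int_\K\Delta_M\ll_\K M^{-1/2}.
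\]
Neither bound holds with an exponent larger than $1/2$.
\end{prop}

\begin{proof}
We may assume that $M$ is large. Implied constants depend on $\K$. Write $y\in\K$ as $\Phi(e,e')$ with unit vectors $e,e'$, so that $|e\wedge e'|\gg1$. Let $M^{-1/2}\le\delta\le\delta_0$, where $\delta_0$ is a small constant. To prove $\Delta_M(y)\ll\delta$ it suffices to find Gaussian integers $u,v$ with
\begin{equation}\label{goal}
u\wedge v=M,\qquad \angle(u,e)\ll\delta,\qquad \angle(v,e')\ll\delta .
\end{equation}
Put $R=\sqrt{M\delta}$. Minkowski's theorem gives a primitive vector $u_0\in\Z^2=\Z[\mathrm i]$ with
\[
\rho:=|u_0|\le2R,\qquad \theta:=\angle(u_0,e)\le\frac1{\rho R}.
\]
In particular $\angle(u_0,e')\gg1$.

\emph{The case $\theta\le\delta$.} Take $u=u_0$. The solutions $v$ of $u\wedge v=M$ form a progression with difference $u$, so one of them has $|v\wedge e'|\le\rho$. As $|v|\ge M/\rho$, we obtain $\angle(v,e')\le\rho^2/M\le4\delta$, and \eqref{goal} holds.

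If instead $\theta>\delta$, then $\rho<1/(R\delta)$. The directions $e$ for which this can happen have measure
\[
\ll\sum_{0<|u_0|<1/(R\delta)}\frac1{|u_0|R}\ll\frac1{M\delta^2}.
\]
The roles of $e$ and $e'$ can be exchanged. Hence
\begin{equation}\label{tail}
\Delta_M\ll\delta\quad\text{on $\K$, outside a set of area }O\big((M\delta^2)^{-2}\big).
\end{equation}

\emph{The case $\theta>\delta$.} Here we take $\delta=KM^{-6/17}$, with a large constant $K$. Choose $u_1\in\Z[\mathrm i]$ with $u_0\wedge u_1=1$ and put $w(\xi)=u_1+\xi u_0$ for real $\xi$. Then
\[
u_0\wedge w(\xi)=1,\qquad w(\xi)\wedge w(\xi')=\xi-\xi'.
\]
Now fix $\xi,\xi'$ so that $w(\xi)$ is parallel to $e$ and $w(\xi')$ to $e'$, and put $Z=|\xi-\xi'|$. We have $|w(\xi)|=1/(\rho\theta)$ and $|w(\xi')|\asymp1/\rho$, whence $Z\asymp1/(\rho^2\theta)$. Therefore
\begin{equation}\label{sizes}
|w(\xi)|\asymp\rho Z\gg R,\qquad \rho^2Z\ll1/\delta .
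\end{equation}
Set
\[
\ell=c_0\,\delta\rho^2Z^2,\qquad \tau=c_0\,\frac{M\delta}{\rho^2Z^2}.
\]
By \eqref{sizes} we can choose $c_0>0$, depending only on $\K$, so that $\ell\le Z/2$, $\rho\ell\le|w(\xi)|/2$ and $\tau\le1/4$. The length $\ell$ is large, since $\ell\tau=c_0^2M\delta^2$.

For an integer $q$ with $|q-\xi|\le\ell$, let $n$ be the integer nearest to $g(q)=M/(q-\xi')$, and put
\[
u=w(q),\qquad v=nu-Mu_0 .
\]
Then $u\wedge v=M$, $|u|\asymp\rho Z$ and $\angle(u,e)\ll\ell/(\rho Z)^2\ll\delta$. Moreover $v\wedge w(\xi')=n(q-\xi')-M$ and $|v|\ge M/|u|$, so
\[
\angle(v,e')\ll\frac{\rho^2Z^2}{M}\,\|g(q)\| .
\]
Thus \eqref{goal} holds as soon as $\|g(q)\|\le\tau$.

On our interval $|g'''|\asymp\lambda_3:=M/Z^4$. Van der Corput's third derivative test~\cite[Theorem~5.11]{Tit} gives, for $h\ge1$,
\[
S_h:=\sum_{|q-\xi|\le\ell}\exp\big(2\pi\mathrm i\,hg(q)\big)\ll\ell(h\lambda_3)^{1/6}+\ell^{1/2}(h\lambda_3)^{-1/6}.
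\]
By the Erd\H os--Tur\'an inequality~\cite[Chapter~1]{Mont}, the number of $q$ with $\|g(q)\|\le\tau$ is
\[
2\tau\big(2\ell+O(1)\big)+O\Big(\frac\ell H+\sum_{h\le H}\frac{|S_h|}h\Big).
\]
For $H=\lceil K/\tau\rceil$, the last term divided by $\tau\ell$ is
\[
\ll K^{-1}+\big(K\lambda_3\tau^{-7}\big)^{1/6}+\big(\lambda_3\tau^6\ell^3\big)^{-1/6}.
\]
From \eqref{sizes} and $\rho\ge1$ we find
\[
\lambda_3\tau^{-7}\asymp\frac{\rho^{14}Z^{10}}{M^6\delta^7}\ll\frac1{M^6\delta^{17}}=K^{-17},\qquad
\lambda_3\tau^6\ell^3\asymp\frac{M^7\delta^9}{\rho^6Z^{10}}\gg M^7\delta^{19}\ge M^{5/17}.
\]
So a suitable $q$ exists once $K$ and $M$ are large. The two cases together prove the uniform bound. Integrating \eqref{tail} over $\delta$ then proves the bound for the mean.

Finally, $k^2+l^2=M^2+m^2$ has $O(M^\eta)$ solutions for each $m\ll M$. A bounded region therefore contains $O(M^{1+\eta})$ points of $\X_M$, and $\Delta_M\gg M^{-1/2-\eta}$ on half of $\K$.
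\end{proof}

\subsection{Integral points on the other sheets}

The congruence $Q(x)\equiv r\bmod N$ is the union of the equations $Q(x)=d$ with $d\in r+N\Z$. We call these its \emph{sheets}. For $t\ne0$, the surface $V_t=\{Q=t\}$ carries the invariant measure $d\mu_t=da\,db/(2|a|)$. For continuous $F$ of compact support we put
\[
I_F(t)=\int_{V_t}F\,d\mu_t .
\]
This function is continuous for $t\neq0$, and $\int I_F\,dt=\int F\,dx$.

The region $1<a\le2$, $0\le b<2a$ has $\mu_t$-measure $1$. Its dilate by $X$ contains exactly
\[
B_d=P_d(2X)-P_d(X)
\]
integral points with $Q=d$. We use this region to normalize Duke's theorem. The next statement is known, and we indicate how to obtain it for our lattice and for all non-square $d$.

\begin{prop}\label{duke}
Let $X\to\infty$, and let $d$ run through non-square integers with $d/X^2\to t\neq0$. Then $B_d\to\infty$ and, for every $F\in C_c(\R^3)$,
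\[
\frac1{B_d}\sum_{x\in\Z^3,\ Q(x)=d}F(x/X)\longrightarrow I_F(t).
\]
\end{prop}

\begin{proof}
We quote~\cite[Theorem~4.6]{ELMV}, which rests on the work of Duke~\cite{Duke}, Clozel and Ullmo~\cite{CU}, and others. Let $G=\mathrm{PGL}_2$, let $T_i\subset G$ be $\Q$-anisotropic maximal tori, and let $g_i\in G(\A)$. Suppose that the discriminants of the sets $T_i(\Q)\backslash T_i(\A)g_i$ tend to infinity. Then every weak limit of their Haar probability measures is a probability measure on $G(\Q)\backslash G(\A)$, invariant under the image of $\mathrm{SL}_2(\A)$.

The passage to integral points is standard; compare~\cite{ELMV12}. Identify $x$ with the matrix $\left(\begin{smallmatrix}b&-c\\2a&-b\end{smallmatrix}\right)$, whose square is $Q(x)$. Then $G$ acts by conjugation as $\mathrm{SO}(Q)$. The lattice $\Z^3$ is the traceless part of the order $\mathcal O$ of integral matrices with even lower left entry. Let $U$ be the image of $\widehat{\mathcal O}^\times$ in $G(\A_f)$, and let $\Gamma=G(\Q)\cap U$. Since $\det\widehat{\mathcal O}^\times=\widehat\Z^\times$, we have
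\[
G(\Q)\backslash G(\A)/U=\Gamma\backslash G(\R),
\]
and $\mathrm{SL}_2(\R)$ is transitive on this space. Fix $y\in V_{\pm1}$, with the sign of $t$, and let $H\subset G(\R)$ be its stabilizer.

Primitive vectors $x$ with $Q(x)=d$ exist, for instance with $a=1$. For each of them, let $T_x$ be its stabilizer and choose $g_x\in G(\R)$ with $g_xy=x/\sqrt{|d|}$. The torus $T_x$ is anisotropic because $d$ is not a square. The set $T_x(\Q)\backslash T_x(\A)g_x$ has discriminant $\asymp|d|$, because the order $\Q[x]\cap M_2(\Z)$ has discriminant $d$ or $4d$. By Witt's theorem, this set projects onto the union of the compact orbits $\Gamma g_{x'}H$, where $x'$ runs over the integral vectors in $Ux$. All these orbits are weighted by the same Haar measure of $H$.

The primitive vectors split into such families. Hence the union of all their orbits equidistributes in $\Gamma\backslash G(\R)$. For $\psi\in C_c(G(\R))$, the integral of $\sum_{\gamma\in\Gamma}\psi(\gamma g)$ over this union unfolds to
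\[
\sum_x\bar\psi\big(x/\sqrt{|d|}\big),\qquad \bar\psi(gy)=\int_H\psi(gh)\,dh .
\]
Every function in $C_c(V_{\pm1})$ is of the form $\bar\psi$. So the counting measure of the rescaled primitive vectors, suitably normalized, converges to $\mu_{\pm1}$. The limit has no atoms, and so the number of these points in any nonempty open set tends to infinity.

A general vector is $n$ times a primitive one with $Q=d/n^2$. The result just proved applies to each $n$ for which $|d|/n^2$ is large. Those $n$ for which it is bounded contribute only boundedly many points to a compact set. Thus the result holds for all vectors. It remains to rescale, and to note that the region defining $B_d$ is bounded and has a boundary of measure zero.
\end{proof}

We also need to approximate points of the light cone, and to allow $d$ to be a square.

\begin{prop}\label{dense}
Let $X\to\infty$, and let $d$ run through any integers with $d/X^2\to t\in\R$. Every $y\in\R^3$ with $Q(y)=t$ is a limit of points $x/X$ with $x\in\Z^3$ and $Q(x)=d$.
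\end{prop}

\begin{proof}
For $t\ne0$, apply Proposition~\ref{duke} to the non-squares and Proposition~\ref{resol} to the squares.

Let $t=0$. Every integer $d$ equals $Q(z)$ for some nonzero $z\in\Z^3$ with $|z|\ll1+|d|^{1/2}$. Indeed, for large $|d|$ this follows from the case just treated, and for the others any representation will do. Thus $|z|=o(X)$. Since it suffices to argue along subsequences, we may assume that $z/|z|\to z_\infty$.

Take an integral null vector $w$ with $\langle z_\infty,w\rangle\ne0$, and an integral vector $w'$ with $\langle w,w'\rangle=0$ and $Q(w')>0$. For every integer $j$, the vector
\[
z_j=z+2j\big(\langle z,w\rangle w'-\langle z,w'\rangle w\big)-2j^2Q(w')\langle z,w\rangle w
\]
is integral, and expansion shows that $Q(z_j)=d$. Given $s>0$, let $j$ be the integer nearest to $\big(sX/(2Q(w')|\langle z,w\rangle|)\big)^{1/2}$. Then $j\to\infty$ and $j|z|=o(X)$, so $\pm z_j/X\to sw$ for a suitable sign. The vectors $sw$ are dense in the cone, since rational null lines are dense and at most two of them are orthogonal to $z_\infty$.
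\end{proof}

\subsection{The IR cutoff and the average over the sheets}

The weight $B_d$ of a sheet fluctuates with the quadratic character attached to $d$. We have to average it over a progression which may have only $X^\epsilon$ terms in the relevant range. This is possible because very few characters behave badly. The method, which applies the large sieve to a high power of a short sum, is a classical one in the tradition of Linnik.

\begin{prop}\label{sieve}
Fix $0<\kappa\le1/4$ and $0<\eta\le1$. All but $O(X^{25\kappa})$ of the primitive characters $\chi$ of conductor at most $X^3$ satisfy
\begin{equation}\label{good}
\Big|\sum_{n\le W}\chi(n)\Big|\le3X^\eta W^{1-\kappa}\qquad\text{for all }W\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Discard the trivial character. The bound is obvious for $W\le X^\eta$, and it follows from periodicity for $W\ge X^4$. For $W$ in between, let $j$ be the least integer with $W^j\ge X^6$. Then $j\le6/\eta+1$ and $W^j\le X^{10}$. The $j$-th power of the sum has length $W^j$, and its coefficients are $O(X^{\kappa/4})$ by the divisor bound. The large sieve~\cite[Theorem~7.13]{IK} gives
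\[
\sum_\chi\Big|\sum_{n\le W}\chi(n)\Big|^{2j}\ll\big(X^6+W^j\big)W^jX^{\kappa/2}\ll W^{2j}X^{\kappa/2}.
\]
So the sum exceeds $W^{1-\kappa}$ in modulus for only $O(X^{20\kappa+\kappa/2})$ characters.

Apply this at the $O(X^{4\kappa}\log X)$ points of a geometric progression of ratio $1+X^{-4\kappa}$ covering $[X^\eta,X^4]$. Between consecutive points the sum changes by at most $WX^{-4\kappa}+1\le2W^{1-\kappa}$.
\end{proof}

\begin{prop}\label{mean}
Fix $0<\epsilon\le1$ and $C\ge2$. Let $N\le X^{2-\epsilon}$ and put $J=X^2/N$. Let $I\subset[-CX^2,CX^2]$ be an interval, and let $\mathcal D=I\cap(r+N\Z)$. Then $\mathcal D$ contains $O(X^\eta J^{1/2})$ squares, and for $1\le A\le CX$,
\[
\sum_{d\in\mathcal D}P_d(A)=\sigma(N,r)\,\frac{A\,|I|}N+O\big(JX^{1-\epsilon'}\big).
\]
Here $\epsilon'>0$ depends only on $\epsilon$, and the implied constants are independent of $N$, $r$, $I$ and $A$.
\end{prop}

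\begin{proof}
\emph{Exceptional sheets.} Fix a squarefree integer $d_0$, put $g=\gcd(d_0,N)$, and consider the elements $d=d_0n^2$ of $\mathcal D$. The congruence $d\equiv r\bmod N$ determines $n^2$ modulo $N/g$. By Proposition~\ref{elem}(i), $n$ lies in $O(X^\eta)$ classes to a modulus at least $\sqrt{N/g}$. Also $|n|\ll X/\sqrt g$. So there are $O(X^\eta J^{1/2})$ such $d$. The case $d_0=1$ is the claim about squares.

Put $\kappa=\epsilon/100$. Call $d$ \emph{exceptional} if it is a square, or if the primitive character $\chi$ of $\Q(\sqrt d)$ violates \eqref{good}. This character determines $d_0$, and its conductor is at most $4CX^2\le X^3$ for large $X$. Since $X^{25\kappa}\le J^{1/4}$, Proposition~\ref{sieve} shows that $\mathcal D$ has $O(X^\eta J^{3/4})$ exceptional elements.

\emph{The other sheets.} Let $d$ be non-exceptional. By \eqref{good} and the hyperbola method, with the split at $\sqrt W$,
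\begin{equation}\label{hyp}
\sum_{n\le W}(1*\chi)(n)=L(1,\chi)\,W+O\big(X^\eta W^{1-\kappa/2}\big).
\end{equation}
This also holds for $0<W<1$, because $L(1,\chi)\ll X^\eta$.

As $\nu_d(2)=1$, the function $a\mapsto\nu_d(2a)$ is multiplicative. Write it as $1*\chi*\psi_d$. For $p\nmid2d$ and $j\ge1$ we have $\nu_d(2p^j)=1+\chi(p)$, so the Euler factor of $\psi_d$ at $p$ is $1-p^{-2s}$. For the remaining primes, $\nu_d(2p^j)\ll p^{j/2}$ by Proposition~\ref{elem}(i). Hence
\[
\sum_n|\psi_d(n)|\,n^{-3/4}\ll\exp\big(O(\omega(2d))\big)\ll X^\eta .
\]
Convolving \eqref{hyp} with $\psi_d$, we obtain a number $s_d$ such that
\[
P_d(W)=s_dW+O\big(X^{2\eta}W^{1-\kappa/2}\big)\qquad(W\ge1).
\]
We use this at $W=A$ and at $W=Y:=X^{\epsilon/4}$, and eliminate $s_d$. For exceptional $d$ we use only $P_d(W)\ll W^{1+\eta}$. The result is
\begin{equation}\label{transfer}
\sum_{d\in\mathcal D}P_d(A)=\frac AY\sum_{d\in\mathcal D}P_d(Y)+O\big(JX^{1+2\eta}Y^{-\kappa/2}+J^{3/4}X^{1+2\eta}\big).
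\end{equation}

\emph{The short sum.} The function $j\mapsto\nu_{r+jN}(2a)$ has period $2a$ and mean value $\nu_r(\gcd(2a,N))$. Therefore
\[
\sum_{d\in\mathcal D}\nu_d(2a)=\frac{|I|}N\,\nu_r\big(\gcd(2a,N)\big)+O(a^2).
\]
Summing over $a\le Y$ by Proposition~\ref{elem}(ii) gives
\[
\sum_{d\in\mathcal D}P_d(Y)=\sigma(N,r)\frac{Y|I|}N+O\big(JX^\eta Y^{1/2}+Y^3\big).
\]
Insert this in \eqref{transfer}. Since $J\ge X^\epsilon=Y^4$, every error term is $O(JX^{1-\epsilon'})$ when $\eta$ is small enough.
\end{proof}

\section{Continuum limits for large $N$}\label{limits}

\subsection{Classification of the double sequences of cutoffs}

For $D\ge2$, let $Q_D=x_0^2+x_1^2-x_2^2-\dots-x_D^2$ and $\AdS_D=\{Q_D=1\}$. Define $\X^D_{M,N}\subset\R^{D+1}$ in the same way as $\X_{M,N}$, with $Q_D$ in place of $Q$.

\begin{prop}\label{class}
Let $(M,N)$ run through any sequence of pairs of positive integers with $M\to\infty$. The sets $\X^D_{M,N}$ converge if and only if $N/M^2$ has a limit $\lambda\in[0,\infty]$. Their limit is then
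\[
\mathcal S_\lambda=\begin{cases}
\AdS_D,&\lambda=\infty,\\
\{y: Q_D(y)\in1+\lambda\Z\},&0<\lambda<\infty,\\
\R^{D+1},&\lambda=0.
\end{cases}
\]
\end{prop}

\begin{proof}
Suppose that $N/M^2\to\lambda$. On $\X^D_{M,N}$ the form $Q_D$ takes values in $1+(N/M^2)\Z$, so all accumulation points lie in $\mathcal S_\lambda$.

Conversely, let $y\in\mathcal S_\lambda$. Choose integers $j$ with $1+jN/M^2\to Q_D(y)$. Put $x_i=\lfloor My_i\rfloor$ for $i\ge3$, and
\[
d=M^2+jN+\sum_{i\ge3}x_i^2 .
\]
Then $d/M^2\to Q(y_0,y_1,y_2)$. Proposition~\ref{dense} supplies integers $x_0,x_1,x_2$ such that $Q_D(x)=M^2+jN$ and $x/M\to y$.

The sets $\mathcal S_\lambda$ are distinct and $[0,\infty]$ is compact. So there is no convergence if $N/M^2$ has no limit.
\end{proof}

If $M>1$ and $M^2\equiv1\bmod N$, then $N$ divides $M^2-1$. Hence $\lambda$ is $0$ or the reciprocal of a positive integer, and the limit contains the light cone and infinitely many hyperboloids. The sequences of~\cite{AFN21} have bounded $N/M$, so they have $\lambda=0$ and fill the periodic box. This agrees with the infinite folding described there. It happens for every size of the box, however, so enlarging the box afterwards gives $\R^3$ and not $\AdS_2$.

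\subsection{Recovering $\AdS_2$ for every modulus}

The constraint $M^2\equiv1\bmod N$ is stronger than its purpose requires. Whenever $\gcd(M,N)=1$, multiplication by $M$ is a bijection from $\AdS_2[\Z_N]$ to $\AdS_2^M[\Z_N]$ which commutes with $\mathrm{SO}(2,1,\Z_N)$. Let $[\,\cdot\,]$ denote the representative modulo $N$ in $(-N/2,N/2]$, taken coordinatewise, and define
\[
\iota:\AdS_2[\Z_N]\to\R^3,\qquad \iota(p)=[Mp]/M .
\]

\begin{prop}\label{recover}
Fix $\Lambda\ge3$. For every sufficiently large $N$ there is an integer $M$, coprime to $N$, with $\sqrt N/(4\Lambda)\le M\le\sqrt N/(2\Lambda)$. For any such $M$, the set $\mathcal W=\{p:|\iota(p)|\le\Lambda\}$ has the following properties.
\begin{enumerate}
\item[(i)] Its image $\iota(\mathcal W)$ lies on $\AdS_2$.
\item[(ii)] On the part $|y|\le\Lambda-1$ of $\AdS_2$, the distance to $\iota(\mathcal W)$ is $O_\Lambda(N^{-3/17})$ everywhere and $O_\Lambda(N^{-1/4})$ in the mean.
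\item[(iii)] For $p,p'\in\mathcal W$ we have $\langle\iota(p),\iota(p')\rangle=\big[M^2\langle p,p'\rangle\big]/M^2$.
\end{enumerate}
\end{prop}

\begin{proof}
An interval of length $Y$ contains $Y\varphi(N)/N+O(2^{\omega(N)})$ integers coprime to $N$, so $M$ exists. If $|x|,|x'|\le\Lambda M$, then $|\langle x,x'\rangle|\le\Lambda^2M^2\le N/4$. This proves (iii). It also shows that $Q(x)\equiv M^2\bmod N$ forces $Q(x)=M^2$ for such $x$. Hence $\iota(\mathcal W)$ is exactly the part $|y|\le\Lambda$ of $\X_M$. This gives (i), and (ii) follows from Proposition~\ref{resol}.
\end{proof}

For two points of $\AdS_2$ joined by a geodesic, the inner product is the cosine of the proper time or the hyperbolic cosine of the proper distance. It equals $1$ for light-like separation. By (iii), these quantities are read off exactly from the invariant $\langle p,p'\rangle\bmod N$ of the finite geometry. Letting $\Lambda$ grow slowly with $N$ recovers all of $\AdS_2$, along the full sequence of moduli.

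\subsection{Uniform distribution beyond the square-root threshold}

We now turn to $\lambda=0$ and determine the density with which the points fill the ambient space.

\begin{prop}\label{equi}
Fix $\epsilon>0$ and $F\in C_c(\R^3)$. As $X\to\infty$,
\begin{equation}\label{main}
\sum_{\substack{x\in\Z^3\\ Q(x)\equiv r\bmod N}}F(x/X)=\Big(\int_{\R^3}F\,dx+o(1)\Big)\,\sigma(N,r)\,\frac{X^3}N,
\end{equation}
uniformly for all moduli $N\le X^{2-\epsilon}$ and all integers $r$.
\end{prop}

\begin{proof}
Assume $\epsilon\le1$, and choose $C\ge2$ so that $|a|,|c|,|Q|\le C$ on the support of $F$. Put $J=X^2/N$ and $\mathcal N=\sigma(N,r)XJ$. By Proposition~\ref{elem}(ii) we have $\sigma(N,r)\gg1/\log X$. So the error term in Proposition~\ref{mean} is $o(\mathcal N)$.

We first bound a single sheet. If $b^2-2ac=d$ with $|c|\le|a|$ and $a\ne0$, then $|b^2-d|\le2a^2$. This confines $|b|$ to an interval of length $2|a|$, which leaves at most $4\nu_d(2|a|)$ values of $b$. The case $|a|\le|c|$ is symmetric, and $a=c=0$ gives at most two points. Hence the sheet $Q=d$ contributes $O(P_d(CX))$ to the sum.

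Fix a small $\theta>0$. By Proposition~\ref{mean}, the sheets with $|d|\le\theta X^2$ contribute $O(\theta\mathcal N)+o(\mathcal N)$. The square sheets contribute $O(X^{1+2\eta}J^{1/2})=o(\mathcal N)$, and the sum of their weights $B_d$ obeys the same bound.

For the remaining sheets, $\theta<|d|/X^2\le C$. Proposition~\ref{duke} and compactness give
\[
\sum_{Q(x)=d}F(x/X)=\big(I_F(d/X^2)+o(1)\big)B_d
\]
uniformly in $d$. For any fixed interval $I'\subset[-C,C]$, Proposition~\ref{mean} with $A=2X$ and $A=X$ gives
\[
\sum_{\substack{d\equiv r\bmod N\\ d/X^2\in I'}}B_d=\big(|I'|+o(1)\big)\,\mathcal N .
\]
Approximating $I_F$ uniformly by step functions on $\theta\le|t|\le C$, we see that these sheets contribute
\[
\Big(\int_{|t|>\theta}I_F(t)\,dt+o(1)\Big)\mathcal N .
\]
Letting $\theta\to0$ proves \eqref{main}.
\end{proof}

Take $X=M$ and $r=M^2$. Whenever $N\le M^{2-\epsilon}$, the normalized counting measure of $\X_{M,N}$ tends to Lebesgue measure. In particular, along the sequences of~\cite{AFN21} the finite geometry becomes uniformly distributed in the three-torus.

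The exponent $2$ in the range of $N$ cannot be increased, since for $N\gg X^2$ only boundedly many sheets meet the support of $F$. Even the condition $N=o(X^2)$ would not suffice. To see this, let $u\in\Z^2$ be primitive with $|u|\le\sqrt M$. As $v$ runs over the solutions of $u\wedge v=M$, the integer $\operatorname{Re}\bar uv$ runs over a progression with difference $|u|^2$. So \eqref{Phi} gives at least $M/|u|^2$ points of $\X_M$ with $|x_2|\le1$. Summing over $u$ up to sign gives $\gg M\log M$ distinct points. For prime $N$ we have $\sigma(N,r)\le2$. This one sheet therefore exceeds the main term of \eqref{main} when $M^2/N=o(\log M)$.

\subsection{Arbitrary ratios of the cutoffs from Farey fractions}

It remains to answer the question of~\cite{AFN21} on the possible sizes of the periodic box.

\begin{prop}\label{ratio}
For every real $\gamma>0$ there are infinitely many pairs of positive integers with
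\[
M^2\equiv1\bmod N,\qquad |M-N/\gamma|\le1 .
\]
If $\gamma$ is rational, only finitely many of them have $|M-N/\gamma|<1$.
\end{prop}

\begin{proof}
Let $p/q\le1/\gamma<p'/q'$ be consecutive among the fractions with denominator at most $n$, so that $p'q-pq'=1$. Put
\[
M=pq'+p'q,\qquad N=2qq'.
\]
Then $M^2-1=4pp'qq'=2pp'N$. The fraction $M/N$ is the midpoint of an interval of length $2/N$ which contains $1/\gamma$. This gives the inequality. Since $q+q'>n$, we have $N\to\infty$ as $n\to\infty$.

Now let $\gamma=q/p$ and $|M-N/\gamma|<1$. The integer $s=qM-pN$ satisfies $|s|<q$ and $s^2\equiv q^2\bmod N$. Hence $N\le q^2$.
\end{proof}

\section{Conclusions and open issues}\label{concl}

The continuum limit of the modular geometry is governed by the single parameter $N/M^2$. On scales small compared with $\sqrt N$, the congruence is an equation, and its solutions approximate $\AdS_2$ together with its invariant distance. At the scale $\sqrt N$ a discrete stack of hyperboloids appears. From $N^{1/2+\epsilon}$ on, the points are spread uniformly through the ambient space. The proposal of~\cite{AFN14,AFN21} thus has the desired continuum limit for every modulus, provided that the radius of $\AdS_2$, in lattice units, tends to infinity more slowly than $\sqrt N$.

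The following questions are not settled here.
\begin{itemize}
\item The optimal exponent for the largest gap in $\X_M$ lies between $6/17$ and $1/2$. We do not know its value.
\item For $M^{2-\epsilon}<N=o(M^2)$ we have determined the limit set, but not the limit measure. The $\gg M\log M$ points of the sheet $Q=M^2$ suggest a second transition near $N=M^2/\log M$, at which a measure on $\AdS_2$ and Lebesgue measure would coexist.
\item We have used Duke's theorem only in qualitative form, so \eqref{main} comes without a rate.
\item Proposition~\ref{equi} concerns regions about the origin. Its proof does not apply to boxes in arbitrary position.
\item Our results concern the geometry alone. The continuum limit of the probe dynamics of~\cite{AFN18} in the regime $M=o(\sqrt N)$ remains to be studied.
\end{itemize}

\end{document}
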